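\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{notation}{Notation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[A uniqueness class for the Navier--Stokes equations]
{A uniqueness class for the Navier--Stokes equations: all dimensions and optimal integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R. May proved that, in dimension $d\le4$, two Leray weak solutions of the Navier--Stokes equations with the same initial value coincide if each belongs to $L^{\frac2{1-r}}([0,T],B_\infty^{-r,\infty})$ for some $r\in]0,1[$ or to $C([0,T],B_\infty^{-1,\infty})$. We prove this in every dimension. The endpoint case with $d\ge5$ rests on a Liouville theorem for stationary solutions. For $r\in]0,1[$ we also replace the Leray space by $L^a_tL^2_x$, $a>2$, and weaken the time integrability to an Osgood condition, which admits logarithmically supercritical classes. A recent nonuniqueness theorem shows that this condition is optimal in dimension three. We construct a counterexample for $a=2$ in every dimension.
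\end{abstract}
\maketitle

\section{Introduction and statement of the results}

Let $d\ge2$ and $0<T<\infty$. The velocity $u$ and the pressure $p$ of a viscous incompressible fluid filling $\R^d$ satisfy
\begin{equation}
\partial_tu-\Delta u+\dv(u\otimes u)+\nabla p=0,\qquad \dv u=0,\qquad u(0)=u_0. \tag{NS}
\end{equation}
We use the same notions of solution as \cite{May}.

\begin{definition}
A weak solution on $]0,T[$ is a field $u\in L^2_{loc}([0,T[\times\R^d)\cap C([0,T[,S')$ which satisfies (NS) in the sense of distributions for some distribution $p$. It is a Leray weak solution if it also belongs to
\[
\mathcal L_T=L^\infty([0,T],L^2)\cap L^2([0,T],H^1).
\]
No energy inequality is required.
\end{definition}

Set $\mathcal P_{r,T}=L^{\frac2{1-r}}([0,T],B_\infty^{-r,\infty})$ for $r\in]0,1[$ and $\mathcal P_{1,T}=C([0,T],B_\infty^{-1,\infty})$. These classes are critical for the scaling of (NS). Uniqueness in $\mathcal P_{1,T}$ was studied by J.-Y. Chemin \cite{Che} and P. G. Lemari\'e-Rieusset \cite{Lem07}, and in $\mathcal P_{r,T}$, $r<\frac12$, by Q. Chen, C. Miao and Z. Zhang \cite{CMZ}. R. May then covered the whole range of $r$ in low dimension.

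\begin{theorem}[See \cite{May}, Theorem 1.2]\label{ThMay}
Let $d\le4$ and $r_1,r_2\in]0,1]$. Two Leray weak solutions $u_1\in\mathcal P_{r_1,T}$ and $u_2\in\mathcal P_{r_2,T}$ with the same initial value are equal.
\end{theorem}

The proof in \cite{May} needs $u_i\in L^p([0,T],L^q)$ with $q\ge d$, and the hypotheses only supply $q=4$. The recent variant \cite{May26} also assumes critical integrability in space. Our first result removes the restriction on $d$.

\begin{theorem}\label{Th1}
Let $d\ge2$ and $r_1,r_2\in]0,1]$. Two Leray weak solutions $u_1\in\mathcal P_{r_1,T}$ and $u_2\in\mathcal P_{r_2,T}$ with the same initial value are equal, and they are smooth on $]0,T[\times\R^d$.
\end{theorem}

For $r<1$ the other two hypotheses can be weakened as well.

\begin{notation}
For $r\in]0,1[$ and a measurable $f:]0,T[\to[0,\infty]$, put
\[
\Lambda_r[u](t)=\|u(t)\|_{B_\infty^{-r,\infty}}^{\frac1{1-r}},\qquad
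\ell(f)=\liminf_{\lambda\to\infty}\frac1{\log\lambda}\int_0^T\min(f(t),\lambda)^2\,dt .
\]
Thus $u\in\mathcal P_{r,T}$ means $\Lambda_r[u]\in L^2$, and it implies $\ell(\Lambda_r[u])=0$.
\end{notation}

\begin{theorem}\label{Th2}
Let $d\ge2$, $r_1,r_2\in]0,1[$, $a>2$ and $b_1,b_2\in[2,\infty[$. There is $\varepsilon>0$, depending only on these numbers, with the following property. If $u_i\in L^a([0,T],L^{b_i})$, $i=1,2$, are weak solutions with the same initial value and
\[
\ell\big(\Lambda_{r_1}[u_1]+\Lambda_{r_2}[u_2]\big)<\varepsilon,
\]
then $u_1=u_2$.
\end{theorem}

Let $\Theta:[0,\infty[\to[1,\infty[$ be such that $\Theta(\lambda)$ and $\lambda/\Theta(\lambda)$ are nondecreasing. We write $u\in\mathcal P^\Theta_{r,T}$ if $\Lambda=\Lambda_r[u]$ is finite a.e. and $\int_0^T\Lambda^2/\Theta(\Lambda)\,dt<\infty$. The choice $\Theta=1$ gives $\mathcal P_{r,T}$.

\begin{corollary}\label{Cor}
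Consider the Osgood condition
\begin{equation}\label{osg}
\int_1^\infty\frac{d\lambda}{\lambda\,\Theta(\lambda)}=\infty .
\end{equation}
\begin{enumerate}
\item[1)] If \eqref{osg} holds, two weak solutions $u_i\in L^a([0,T],L^{b_i})\cap\mathcal P^\Theta_{r_i,T}$ with the same initial value are equal. The exponents are as in Theorem \ref{Th2}.
\item[2)] If \eqref{osg} fails and $d=3$, there are two distinct Leray weak solutions on $]0,1[$, with the same initial value, which belong to $\mathcal P^\Theta_{r,1}$ for every $r\in]0,1[$.
\end{enumerate}
\end{corollary}

For instance, in every dimension there is at most one Leray weak solution with given initial value such that
\[
\int_0^T\frac{\|u(t)\|_{B_\infty^{-r,\infty}}^{2/(1-r)}}{\log\big(e+\|u(t)\|_{B_\infty^{-r,\infty}}\big)}\,dt<\infty .
\]
The uniqueness theorems follow from two regularity results.

\begin{theorem}\label{Th3}
Let $r\in]0,1[$, $a>2$ and $b\in[2,\infty[$. There is $\varepsilon_1=\varepsilon_1(d,r,a,b)>0$ such that every weak solution $u\in L^a([0,T],L^b)$ with $\ell(\Lambda_r[u])<\varepsilon_1$ is smooth on $]0,T[\times\R^d$. Moreover, for each $\eta>0$ there is $K=K(d,r,\eta)$ such that, for all $\lambda\ge1$,
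\begin{equation}\label{sup}
\int_0^T\min(\|u\|_\infty,\lambda)^2dt\le T+\eta\log\lambda+K\int_0^T\min(\Lambda_r[u],\lambda)^2dt .
\end{equation}
\end{theorem}

\begin{theorem}\label{Th4}
Let $d\ge2$. Every Leray weak solution $u\in\mathcal P_{1,T}$ is smooth and bounded on $[\delta,T[\times\R^d$ for all $\delta>0$, and $\sqrt t\,\|u(t)\|_\infty\to0$ as $t\to0$.
\end{theorem}

Finally, the assumption $a>2$ in Theorem \ref{Th2} is necessary, even in $\mathcal P_{r,T}$.

\begin{theorem}\label{Th5}
Let $d\ge2$. There is a weak solution $u\ne0$ on $]0,1[$ with $u(0)=0$ which belongs to $L^2([0,1],L^b(\R^d))\cap\mathcal P_{r,1}$ for all $b\in[2,\infty[$ and all $r\in]0,1[$.
\end{theorem}

\begin{remark}
Theorem \ref{Th4} is known for $d\le4$; see \cite{CS,Lem07,May}. For $d\ge5$ a new obstacle appears. A time-independent field with a singularity $|x|^{-1}$ can belong to $\mathcal L_T\cap\mathcal P_{1,T}$, and its high frequencies are not small in $B_\infty^{-1,\infty}$. We exclude such singularities by a blow-up argument and a Liouville theorem. The use of the head pressure and of radial test fields goes back to J. Frehse and M. R\r{u}\v{z}i\v{c}ka \cite{FR}. The Liouville theorem under the pointwise bound $|U|\le C/|x|$ is due to Bang, Gui, Liu, Wang and Xie \cite{BGLWX}. In dimension three, Seregin and Zhou \cite{SZ} derived scaled energy bounds from a bound in $B_\infty^{-1,\infty}$.
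\end{remark}

\begin{remark}
Logarithmic improvements of the Prodi--Serrin condition are known as regularity criteria \cite{MS,BV,FJNZ}. They prevent the blow-up of a strong solution, but they do not address uniqueness from rough data. In dimension three, Barker \cite{Bar} proved weak-strong uniqueness under small weak-type Prodi--Serrin norms with finite space exponent. We do not obtain a weak-strong statement: as in Theorem \ref{ThMay}, both solutions must satisfy the hypothesis.
\end{remark}

\begin{remark}\label{RkCIJP}
Nonuniqueness of unforced Leray solutions was first announced by Hou, Wang and Yang \cite{HWY}. Assertion 2) of Corollary \ref{Cor} uses the following computer-assisted theorem from the preprint of Cadiot, Ionescu, Jia and Palasek \cite[Theorem 1.1]{CIJP}: there are two distinct Leray weak solutions on $]0,1[\times\R^3$, with the same initial value, for which $\|u_i(t)\|_{L^{3,\infty}}$ and $\sqrt t\,\|u_i(t)\|_\infty$ are bounded. None of our other proofs depends on it. It also shows that $\varepsilon$ cannot be arbitrary in Theorem \ref{Th2}, and that continuity cannot be replaced by boundedness in $\mathcal P_{1,T}$.
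\end{remark}

\begin{remark}
The proof of Theorem \ref{Th5} uses the inverse cascade of Coiculescu and Palasek \cite{CP} and of Cheskidov, Dai and Palasek \cite{CDP}. Closely related examples on the torus, in $C([0,T],\dot B_\infty^{-1,q})$ with $q>2$, are due to Chen, Liu and Yin \cite{CLY}, who also spread each step of the cascade over many frequencies.
\end{remark}

Section 2 collects the tools. Section 3 derives the uniqueness results from Theorems \ref{Th3} and \ref{Th4}, which are proved in Sections 4 and 5. Section 6 contains the counterexample.

\section{Preliminaries}

\subsection{Notations}
We write $L^a_TX=L^a([0,T],X)$, and $\M f$ for the Hardy--Littlewood maximal function of $|f|$ in the space variable. Fix a smooth radial $\varphi$ equal to $1$ for $|\xi|\le\frac12$ and to $0$ for $|\xi|\ge1$. Let $S_j=\varphi(2^{-j}D)$ for $j\in\mathbb Z$, $\Delta_j=S_{j+1}-S_j$ for $j\ge0$, and $\Delta_{-1}=S_0$. For $r\in]0,1]$ we norm $B_\infty^{-r,\infty}$ by
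\[
\|f\|_{-r}=\sup_{j\ge0}2^{-jr}\|S_jf\|_\infty .
\]
We shall use the inequalities
\begin{gather}
\|f\|_{-r}\le C\|f\|_{-1}^r\|f\|_\infty^{1-r},\label{interp}\\
|f-S_jf|\le C2^{-j}\M(\nabla f)\quad\text{a.e.}\label{hed}
\end{gather}
The first is immediate. The second follows by inserting $f(x)-f(x-y)=\int_0^1y\cdot\nabla f(x-sy)\,ds$ in the convolution defining $S_j$.

By the theory of $A_2$ weights \cite[Chapter V]{Ste}, $\M$ and the Riesz transforms $\mathcal R_i$ are bounded on $L^2((c+|x-x_0|)^{-\alpha}dx)$, uniformly in $c\ge0$, $x_0\in\R^d$ and $\alpha\in[0,d-1]$.

\subsection{Mild solutions}
Let $\PP$ be the Leray projector, and put
\[
\mathbb LF(t)=-\int_0^te^{(t-s)\Delta}\PP\dv F(s)\,ds,\qquad \B(u,v)=\mathbb L(u\otimes v).
\]
By \cite{FLT}, a field $u\in L^2_TL^b$, $2\le b<\infty$, is a weak solution if and only if $u=e^{t\Delta}u_0+\B(u,u)$. The same formula then holds from any later initial time. Bounded solutions of this equation are smooth for positive times \cite{Lem02}.

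The kernel of $e^{t\Delta}\PP\dv$ has $L^1$ norm $Ct^{-1/2}$. That of $\Delta_je^{t\Delta}\PP\dv$ has $L^1$ norm at most $C2^je^{-c4^jt}$ if $j\ge0$, and at most $C$ if $j=-1$. Set $I_\alpha\gamma(t)=\int_0^t(t-s)^{\alpha-1}\gamma(s)\,ds$. Summing over $j$, we get for $1\le q\le\infty$, $0\le\theta<1$ and $t\le1$
\begin{equation}\label{oseen}
\sum_{j\ge-1}2^{j\theta}\|\Delta_j\mathbb LF(t)\|_q\le C\,I_{\frac{1-\theta}2}\big(\|F\|_q\big)(t).
\end{equation}

\begin{lemma}\label{Lloc}
Let $r\in]0,1[$ and $2\le b<\infty$. There are $c_0\in]0,1]$ and $C$, depending only on $d$ and $r$, with the following property. If $v_0\in L^b$ is divergence free and $\|v_0\|_{-r}=\Lambda^{1-r}<\infty$, there is a weak solution $v\in L^\infty_\tau L^b$ with initial value $v_0$, where $\tau=c_0(1+\Lambda)^{-2}$, such that $\|v(t)\|_\infty\le C\Lambda^{1-r}t^{-r/2}$.
\end{lemma}

\begin{proof}
Let $[v]=\sup_{0<t<\tau}t^{r/2}\|v(t)\|_\infty$. Then $[e^{t\Delta}v_0]\le C\|v_0\|_{-r}$ and
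\[
[\B(v,v')]\le C\tau^{\frac{1-r}2}[v][v'],\qquad \|\B(v,v')\|_{L^\infty_\tau L^b}\le C\tau^{\frac{1-r}2}[v]\,\|v'\|_{L^\infty_\tau L^b}.
\]
For small $c_0$, the Picard iterates converge for $[\,\cdot\,]$ and stay bounded by $2\|v_0\|_b$ in $L^\infty_\tau L^b$.
\end{proof}

\subsection{A Gronwall lemma with exceptional times}
The quantity $\ell$ is monotone in $f$ and does not increase when the time interval is shortened. Moreover $\ell(Kf)=K^2\ell(f)$, and $\ell(f+g)\le2\ell(f)$ if $g\in L^2$.

\begin{lemma}\label{Lgr}
Let $\alpha\in]0,\frac12]$ and $n_0>1$. There is $\varepsilon_0=\varepsilon_0(\alpha,n_0)>0$ such that, if $0\le\gamma\in L^{n_0}(0,T)$, $\ell(f)<\varepsilon_0$ and
\[
\gamma\le f^{2\alpha}I_\alpha\gamma+fI_{1/2}\gamma\quad\text{a.e.},
\]
then $\gamma=0$ a.e.
\end{lemma}

\begin{proof}
Fix $1<n<\min(2,n_0)$ and let $\beta=\frac1n-\frac1{n_0}$. Put $f_\lambda=\min(f,\lambda)$ and $E=\{f>\lambda\}$. Then
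\[
\gamma\le f_\lambda^{2\alpha}I_\alpha\gamma+f_\lambda I_{1/2}\gamma+1_E\gamma .
\]
By the H\"older and Hardy--Littlewood--Sobolev inequalities,
\[
\|f_\lambda^{2\alpha}I_\alpha\gamma\|_{L^n(s,t)}\le C\Big(\int_s^tf_\lambda^2\Big)^\alpha\|\gamma\|_{L^n(0,t)},
\]
and likewise with $\frac12$ in place of $\alpha$. Choose $\delta>0$ with $C(\delta^\alpha+\delta^{1/2})\le\frac12$. Cut $[0,T]$ into $k_*\le1+\delta^{-1}\int_0^Tf_\lambda^2$ intervals $[t_{k-1},t_k]$, on each of which $\int f_\lambda^2\le\delta$. The numbers $N_k=\|\gamma\|_{L^n(0,t_k)}$ satisfy $N_k\le N_{k-1}+\frac12N_k+\|1_E\gamma\|_n$. Hence
\[
\|\gamma\|_n\le2^{k_*+1}|E|^\beta\|\gamma\|_{n_0}.
\]
Along a sequence $\lambda\to\infty$ we have $\int_0^Tf_\lambda^2\le\varepsilon_0\log\lambda$, and so $|E|\le\varepsilon_0\lambda^{-2}\log\lambda$. Along this sequence $\|\gamma\|_n\le C\lambda^{\varepsilon_0/\delta-2\beta}(\log\lambda)^\beta$. Take $\varepsilon_0=\beta\delta$.
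\end{proof}

\section{Proof of Theorems \ref{Th1} and \ref{Th2}}

We admit Theorems \ref{Th3} and \ref{Th4} in this section. They are combined with the following lemma.

\begin{lemma}\label{Luni}
Let $a>2$. There is $\varepsilon_2=\varepsilon_2(d,a)>0$ such that two weak solutions $u_i\in L^a_TL^{b_i}$, $2\le b_i<\infty$, with the same initial value are equal whenever $\ell(\|u_1\|_\infty+\|u_2\|_\infty)<\varepsilon_2$.
\end{lemma}

\begin{proof}
Let $\|f\|_*=\sup_y\int_{B(y,1)}|f|$. Put $w=u_1-u_2$ and
\[
F=u_1\otimes u_1-u_2\otimes u_2=w\otimes u_1+u_2\otimes w .
\]
Then $\gamma=\|F\|_*$ belongs to $L^{a/2}(0,T)$. Since $w=\mathbb LF$, we have $\|w\|_*\le CI_{1/2}\gamma$. Thus $\gamma\le C(\|u_1\|_\infty+\|u_2\|_\infty)I_{1/2}\gamma$, and Lemma \ref{Lgr} gives $F=0$.
\end{proof}

\subsection{Proof of Theorem \ref{Th2}}
For small $\varepsilon$, Theorem \ref{Th3} applies to both solutions. By \eqref{sup},
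\[
\ell(\|u_1\|_\infty+\|u_2\|_\infty)\le4\eta+2(K_1+K_2)\varepsilon,\qquad K_i=K(d,r_i,\eta).
\]
Choose $\eta$, and then $\varepsilon$, so that the right side is less than $\varepsilon_2$. \qed

\subsection{Proof of Theorem \ref{Th1}}
Both solutions belong to $L^4_TL^2$. Each is smooth and satisfies
\[
\int_0^T\min(\|u_i\|_\infty,\lambda)^2dt=o(\log\lambda)\qquad(\lambda\to\infty).
\]
If $r_i<1$, this follows from Theorem \ref{Th3}, because $\eta$ is arbitrary. If $r_i=1$, it follows from Theorem \ref{Th4}. Lemma \ref{Luni} concludes the proof. \qed

\subsection{Proof of Corollary \ref{Cor}}
1) Let $\Lambda=\max_i\Lambda_{r_i}[u_i]$ and $G(\lambda)=\int_0^T\min(\Lambda,\lambda)^2dt$. Since $\lambda/\Theta(\lambda)$ is nondecreasing,
\[
\int_0^\infty\frac{dG(\lambda)}{\Theta(\lambda)}=\int_0^T\!\!\int_0^{\Lambda(t)}\frac{2\lambda\,d\lambda}{\Theta(\lambda)}\,dt\le2\int_0^T\frac{\Lambda^2}{\Theta(\Lambda)}\,dt<\infty .
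\]
Suppose that $\ell(\Lambda)>0$. Then $G(\lambda)\ge c\log(\lambda/\lambda_0)$ for $\lambda\ge\lambda_0$, with some $c,\lambda_0>0$. The nonincreasing function $1/\Theta$ is a superposition of indicator functions of intervals starting at $0$. Therefore the left side is at least $c\int_{\lambda_0}^\infty\frac{d\lambda}{\lambda\Theta(\lambda)}=\infty$, a contradiction. So $\ell(\Lambda)=0$, and Theorem \ref{Th2} applies.

2) Take the solutions of Remark \ref{RkCIJP}. Since $L^{3,\infty}(\R^3)\subset B_\infty^{-1,\infty}$, \eqref{interp} gives $\Lambda_r[u_i](t)\le Ct^{-1/2}$. As $\lambda^2/\Theta(\lambda)$ is nondecreasing, the integral defining $\mathcal P^\Theta_{r,1}$ is at most $2C^2\int_C^\infty\frac{d\lambda}{\lambda\Theta(\lambda)}<\infty$. \qed

\section{Proof of Theorem \ref{Th3}}

Write $\Lambda=\Lambda_r[u]$ and $m(t)=\|u(t)\|_\infty$. Almost every $s\in]0,T[$ satisfies $u(s)\in L^b$ and $\Lambda(s)<\infty$. We call such times good.

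\subsection{The first step}
We claim that, if $\varepsilon_1$ is small and $s$ is good, then
\begin{equation}\label{local}
m(t)\le C\Lambda(s)^{1-r}(t-s)^{-r/2}\quad\text{for }s<t<\min\big(T,\,s+c_0(1+\Lambda(s))^{-2}\big).
\end{equation}
Translate $s$ to $0$, and let $v$ be the solution given by Lemma \ref{Lloc} with initial value $u(s)$. It is enough to show that $w=u-v$ vanishes. We have $w=\mathbb LF$, where
\[
F=u\otimes u-v\otimes v=w\otimes w+v\otimes w+w\otimes v .
\]
The function $\gamma=\|F\|_{b/2}$ belongs to $L^{a/2}$, and $\gamma\le\|w\|_b^2+2\|v\|_\infty\|w\|_{b/2}$. Since $2\le b<\infty$, the Littlewood--Paley and H\"older inequalities give
\[
\|w\|_b^2\le C\sum_j\|\Delta_jw\|_b^2\le C\sum_j\big(2^{jr}\Lambda^{1-r}+\|v\|_\infty\big)\|\Delta_jw\|_{b/2}.
\]
By \eqref{oseen} with $\theta=r$ and $\theta=0$,
\[
\gamma\le C\Lambda^{1-r}I_{\frac{1-r}2}\gamma+C\|v\|_\infty I_{\frac12}\gamma .
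\]
This is the inequality of Lemma \ref{Lgr}, with $\alpha=\frac{1-r}2$ and $f=C'(\Lambda+\|v\|_\infty)$, where $C'=C'(d,r,b)$. Since $\|v\|_\infty\in L^2$ in time, $\ell(f)\le2C'^2\varepsilon_1$. For small $\varepsilon_1$ we get $\gamma=0$, which proves \eqref{local}.

\subsection{The second step}
Assume also that $\varepsilon_1\le c_0/2$, and let $t_1\in]0,T]$. If we had $(1+\Lambda(s))^2\ge\frac{c_0}{2(t_1-s)}$ for a.e. $s<t_1$, a direct computation would give $\ell(1+\Lambda)\ge c_0$. This contradicts $\ell(1+\Lambda)\le2\ell(\Lambda)<c_0$. Hence some good $s<t_1$ satisfies $c_0(1+\Lambda(s))^{-2}>2(t_1-s)$. By \eqref{local}, $m$ is bounded near $t_1$. So $u$ is smooth.

To prove \eqref{sup}, we may assume that $\eta\le c_0/4$. Let $\mu\ge1$, $h=\frac\eta2\mu^{-2}$ and $\kappa\in]0,1]$. If $t-h$ is good and $\Lambda(t-h)\le\kappa\mu$, then \eqref{local} applies with $s=t-h$. It gives $m(t)\le C\kappa^{1-r}\eta^{-r/2}\mu\le\mu$ for a suitable $\kappa=\kappa(d,r,\eta)$. Consequently
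\[
|\{m>\mu\}|\le\tfrac\eta2\mu^{-2}+|\{\Lambda>\kappa\mu\}| .
\]
Multiply by $2\mu$ and integrate over $[1,\lambda]$. The values $\mu<1$ contribute at most $T$. We obtain \eqref{sup} with $K=\kappa^{-2}$. \qed

\section{Proof of Theorem \ref{Th4}}

Throughout this section $u\in\mathcal P_{1,T}$ is a Leray weak solution and $p=\sum_{i,k}\mathcal R_i\mathcal R_k(u_iu_k)$. We need three propositions. The first gives scale-invariant local bounds.

\begin{proposition}\label{Pmor}
In the sense of distributions,
\begin{equation}\label{lee}
(\partial_t-\Delta)\tfrac12|u|^2+|\nabla u|^2+\dv\big((\tfrac12|u|^2+p)u\big)=0 .
\end{equation}
For each $t_0\in]0,T[$ there is $A$ such that, for all $x_0\in\R^d$ and all $\rho>0$ with $\rho^2\le\min(1,t_0,T-t_0)$,
\[
\int_{t_0-\rho^2}^{t_0+\rho^2}\int_{B(x_0,\rho)}\big(|\nabla u|^2+|u|^4+p^2\big)\le A\rho^{d-2}.
\]
\end{proposition}

The second is the Liouville theorem. No smallness is assumed.

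\begin{proposition}\label{Pliou}
Let $d\ge5$. Let $U\in H^1_{loc}(\R^d)$ and $P\in L^2_{loc}(\R^d)$ satisfy
\begin{equation}\label{mor}
\int_{B(y,R)}\big(|\nabla U|^2+|U|^4+P^2\big)\le AR^{d-4}\quad\text{for all }y\in\R^d,\ R>0 .
\end{equation}
Put $H=\frac12|U|^2+P$. Assume that $\dv U=0$, that $-\Delta U+\dv(U\otimes U)+\nabla P=0$, and that
\begin{equation}\label{lei}
|\nabla U|^2\le\Delta\tfrac12|U|^2-\dv(HU)
\end{equation}
in the sense of distributions. Then $U=0$.
\end{proposition}

The third turns smallness of the high frequencies into regularity.

\begin{proposition}\label{Preg}
The conclusion of Theorem \ref{Th4} holds if
\begin{equation}\label{small}
\lim_{j\to\infty}\ \sup_{0\le t\le T}2^{-j}\|S_ju(t)\|_\infty=0 .
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{Th4}]
Let $Z$ be the set of $f\in B_\infty^{-1,\infty}$ such that $2^{-j}\|S_jf\|_\infty\to0$. It is closed, and the convergence is uniform on its compact subsets. By the continuity of $u$, \eqref{small} will follow if $u(t_0)\in Z$ for a.e. $t_0$. For $d\le4$ this is clear, since Bernstein's inequality gives $H^1\subset Z$.

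Let $d\ge5$, and suppose that $u(t_0)\notin Z$ for some $t_0\in]0,T[$. There are $\delta>0$, $j_k\to\infty$ and points $x_k$ with $|S_{j_k}u(t_0,x_k)|\ge\delta2^{j_k}$. Set $\rho_k=2^{-j_k}$ and
\[
u_k(t,x)=\rho_ku(t_0+\rho_k^2t,x_k+\rho_kx),\qquad p_k(t,x)=\rho_k^2p(t_0+\rho_k^2t,x_k+\rho_kx).
\]
Then $\|u_k(0)\|_{-1}\le\|u(t_0)\|_{-1}$ and $|S_0u_k(0,0)|\ge\delta$. So a subsequence of $u_k(0)$ converges in $S'$ to some $U\ne0$. Moreover
\[
\|u_k(t)-u_k(0)\|_{-1}\le\|u(t_0+\rho_k^2t)-u(t_0)\|_{-1}\to0
\]
locally uniformly in $t$. Hence $u_k$ converges in $D'(\R\times\R^d)$ to the time-independent field $U$.

By Proposition \ref{Pmor}, for every $y$ and $R$ and all large $k$,
\begin{equation}\label{mork}
\int_{-R^2}^{R^2}\int_{B(y,R)}\big(|\nabla u_k|^2+|u_k|^4+p_k^2\big)\le AR^{d-2}.
\end{equation}
The equation bounds $\partial_tu_k$ locally in $L^2_tH^{-1}_x$. By the Aubin--Lions lemma and the $L^4$ bound, $u_k\to U$ in $L^3_{loc}$. Along a further subsequence, $p_k$ converges weakly in $L^2_{loc}$ to some $P$. The pair $(U,P)$ solves the equations and satisfies \eqref{mork}.

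The equation shows that $\nabla P$ does not depend on $t$, so $P(t,x)=P_0(x)+c(t)$. For a bounded interval $J$ and large $R$, \eqref{mork} gives
\[
R^d\int_J\int_J|c(t)-c(t')|^2\,dt\,dt'\le C_JR^{d-2}.
\]
Thus $P$ does not depend on $t$, and \eqref{mor} holds. Passing to the limit in \eqref{lee} gives \eqref{lei}. Proposition \ref{Pliou} yields $U=0$, a contradiction. This proves \eqref{small}, and Proposition \ref{Preg} applies.
\end{proof}

\subsection{Proof of Proposition \ref{Pmor}}
Here the constants may depend on $u$ and $t_0$, but not on $x_0$ or $\rho$. Since $\|u(t)\|_{-1}$ is bounded, \eqref{hed} gives
\begin{equation}\label{hedu}
|u|\le C\big(\mu+\mu^{-1}\M(\nabla u)\big)\quad\text{for all }\mu\ge1 .
\end{equation}
Taking $\mu^2=\max(1,\M(\nabla u))$, as in Hedberg's argument \cite{Hed}, we get
\begin{equation}\label{gmo}
|u|^4\le C\big(|u|^2+\M(\nabla u)^2\big).
\end{equation}
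This is a pointwise form of the inequality of G\'erard, Meyer and Oru \cite{GMO}. It gives $u\in L^4_TL^4$, $p\in L^2_TL^2$ and $\partial_tu\in L^2_TH^{-1}$. We may therefore test the equation with $\omega u$ for any smooth $\omega$ which is bounded together with its derivatives. In particular \eqref{lee} holds.

Take $\omega=\sigma^{1-d}$, where $\sigma=(\rho^4+|x-x_0|^4+(t-t_0)^2)^{1/4}$. Then $|\nabla\omega|\le C\omega/\sigma$, $|\partial_t\omega|+|\Delta\omega|\le C\omega/\sigma^2$, and $\omega(0,\cdot)\le C$. Consider the finite integrals over $]0,T[\times\R^d$
\[
D=\iint|\nabla u|^2\omega,\qquad N=\iint|u|^2\sigma^{-2}\omega,\qquad E=\iint(|u|^4+p^2)\omega .
\]
Separating $\sigma\le1$ from $\sigma>1$ gives $\iint|u|^2\omega\le N+C$. By \eqref{gmo} and the weighted bounds for $\M$ and $\mathcal R_i$, applied at each time,
\[
E\le C(1+N+D).
\]
The energy identity with weight $\omega$ gives $D\le C(1+N+\sqrt{EN})$. Hence $D\le C(1+N)$.

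Where $\sigma\le1$, apply \eqref{hedu} with $\mu=K/\sigma$, $K\ge1$. Since $\iint\sigma^{-d-3}\le C\rho^{-1}$,
\[
N\le C+CK^2\rho^{-1}+CK^{-2}D .
\]
Choosing $K$ large, we find $D+N+E\le C\rho^{-1}$. It remains to note that $\omega\ge c\rho^{1-d}$ on the cylinder of the statement. \qed

\subsection{Proof of Proposition \ref{Pliou}}

\subsubsection{The first step}
We show that $H\le0$. We have
\[
-\Delta P=\dv(U\cdot\nabla U)=\sum_{i,k}\partial_iU_k\,\partial_kU_i\le|\nabla U|^2 ,
\]
and $U\cdot\nabla U\in L^{4/3}_{loc}$. By local elliptic regularity, $H\in L^2_{loc}\cap W^{1,4/3}_{loc}$. Combining the last display with \eqref{lei}, we get
\[
\Delta H\ge U\cdot\nabla H,\qquad U\cdot\nabla H\in L^1_{loc}.
\]
Let $g\ge0$ be continuous with compact support in $]0,\infty[$. Let $\beta''=g$, with $\beta=0$ on $]-\infty,0]$. Mollify the inequality, and multiply it by $\beta'(H_\delta)\psi$, where $H_\delta$ is the mollification of $H$ and $0\le\psi\in C_c^\infty$. Letting $\delta\to0$, and using Fatou's lemma and $\dv U=0$, we obtain
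\begin{equation}\label{renorm}
\int g(H)|\nabla H|^2\psi\le\int\beta(H)\,(\Delta\psi+U\cdot\nabla\psi).
\end{equation}
Let $q\ge2$ and $K\ge1$. Inequality \eqref{renorm} extends to
\[
g(s)=\min\big(s^{q-2},K^{q-3/2}s^{-1/2}\big)\ \ (s>0),\qquad g(s)=0\ \ (s\le0).
\]
Indeed, approximate $g$ from below. Use monotone convergence on the left and dominated convergence on the right, noting that $\beta(s)\le C_K(1+|s|^{3/2})$ and $|H|^{3/2}|U|\in L^1_{loc}$.

On $]0,\infty[$, the function $s^{1/2}g(s)$ is nondecreasing and $s^{2-q}g(s)$ is nonincreasing. Hence $\beta'\le2sg$ and $\beta\ge s^2g/q^2$. It follows that $z=\sqrt{\beta(H)}$ satisfies $|\nabla z|^2\le q^2g(H)|\nabla H|^2$. In particular $z\in H^1_{loc}$.

Let $B_R=B(0,R)$, and take $\psi=\chi^2$, where $\chi$ is a standard cutoff equal to $1$ on $B_R$ and supported in $B_{2R}$. Then
\[
\|\nabla(\chi z)\|_2^2\le C_q\big(R^{-2}\|z\|_{L^2(B_{2R})}^2+R^{-1}\|U\chi z\|_2\,\|z\|_{L^2(B_{2R})}\big).
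\]
The Fefferman--Phong inequality \cite{Fef} states that the bound on $|U|^4$ in \eqref{mor} implies $\|Uf\|_2\le C_dA^{1/4}\|\nabla f\|_2$ for all $f\in H^1$. Therefore $\|\nabla(\chi z)\|_2\le CR^{-1}\|z\|_{L^2(B_{2R})}$, with $C$ independent of $K$ and $R$. Apply Sobolev's inequality and let $K\to\infty$. With $\theta=\frac d{d-2}$, we find
\[
\Big(R^{-d}\int_{B_R}H_+^{q\theta}\Big)^{1/\theta}\le CR^{-d}\int_{B_{2R}}H_+^q .
\]
By \eqref{mor}, the bound $\int_{B_R}H_+^q\le CR^{d-2q}$ holds for $q=2$ and all $R$. After finitely many iterations it holds for some $q>d/2$. Letting $R\to\infty$ gives $H_+=0$.

\subsubsection{The second step}
By Fubini's theorem, for a.e. $x_0$,
\[
\int_{B(x_0,1)}\big(1+|\nabla U|^2+|U|^4+P^2\big)|x-x_0|^{1-d}dx<\infty .
\]
Take such a point as the origin. Let $\epsilon\in]0,1]$ and $s=d-2+\epsilon$. By this choice near $0$, and by \eqref{mor} near infinity, the integrals
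\[
D=\int|\nabla U|^2|x|^{2-s},\quad N=\int|U|^2|x|^{-s},\quad\int(|U|^4+P^2)|x|^{2-s},\quad\int|P||x|^{-s}
\]
are finite. This justifies the singular test functions used below: cut them off near $0$ and infinity, and use dominated convergence. The constants $C$ below do not depend on $\epsilon$.

By \eqref{mor}, $\|S_jU\|_\infty\le C2^j$ for all $j\in\mathbb Z$. Optimizing \eqref{hed} in $j$ gives $|U|^2\le C\M(\nabla U)$. The function $P-\sum\mathcal R_i\mathcal R_k(U_iU_k)$ is harmonic and belongs to $L^2(|x|^{2-s}dx)$, so it vanishes by the mean value property. The weighted bounds of Section 2.1 now give
\begin{equation}\label{H2}
\int H^2|x|^{2-s}\le CD .
\end{equation}

Put $U_{\rm rad}=U\cdot x/|x|$. Test the momentum equation with the gradient field $x|x|^{-s}$. The viscous term vanishes, and we get
\[
\int\big(|U|^2-sU_{\rm rad}^2+(2-\epsilon)P\big)|x|^{-s}=0 .
\]
Substituting $P=H-\frac12|U|^2$ and using $H\le0$, we obtain
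\begin{equation}\label{rad}
s\int U_{\rm rad}^2|x|^{-s}=\frac\epsilon2N+(2-\epsilon)\int H|x|^{-s}\le\frac\epsilon2N .
\end{equation}
Finally, test \eqref{lei} with $|x|^{2-s}$, whose Laplacian is $-(s-2)(2-\epsilon)|x|^{-s}\le-|x|^{-s}$. By \eqref{H2} and \eqref{rad},
\[
D+\tfrac12N\le(s-2)\int|H|\,|U_{\rm rad}|\,|x|^{1-s}\le C\sqrt\epsilon\,\sqrt{DN}.
\]
For small $\epsilon$ this forces $N=0$. \qed

\subsection{Proof of Proposition \ref{Preg}}
Let $\kappa\in]0,1]$. By \eqref{small}, there are $J_0\ge3$ and $A_\kappa$ such that, for all $t$,
\[
\|S_ju(t)\|_\infty\le\kappa2^j\ \ (j\ge J_0-3),\qquad\|S_ju(t)\|_\infty\le A_\kappa+\kappa2^j\ \ (j\ge0).
\]

\subsubsection{The first step}
We prove smoothness by a dyadic energy estimate in the spirit of \cite{CS}. Let $y_j=\|\Delta_ju\|_2$ and $j\ge J_0$. Then
\[
\tfrac12(y_j^2)'+\tfrac144^jy_j^2\le\int u\otimes u:\nabla\Delta_j^2u .
\]
Write $u=S_{j-3}u+u^\sharp$. The product of the two low-frequency parts contributes nothing. In the mixed terms we put $S_{j-3}u$ in $L^\infty$. In the term $u^\sharp\otimes u^\sharp$ we put $\nabla\Delta_j^2u$ in $L^\infty$. This gives
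\[
\tfrac12(y_j^2)'+\tfrac144^jy_j^2\le C\kappa4^j\sum_{k\ge j-3}y_k^2 .
\]
Let $n\ge1$ be an integer. Multiply by $\omega_j=4^{n\min(j,J)}$ and sum over $j\ge J_0$. All sums are integrable in time, since $u\in L^2_TH^1$. We have $\sum_{j\le k+3}\omega_j4^j\le C_n\omega_k4^k$, uniformly in $J$. So, for $\kappa$ small in terms of $n$,
\[
\frac d{dt}\sum_{j\ge J_0}\omega_jy_j^2+\frac14\sum_{j\ge J_0}\omega_j4^jy_j^2\le C_{n,J_0}\|u\|_2^2 .
\]
Let $J\to\infty$. If $u(s)\in H^n$, then $u\in L^\infty([s,T],H^n)\cap L^2([s,T],H^{n+1})$. Since $u(s)\in H^1$ for a.e. $s$, induction gives $u\in L^\infty([\delta,T],H^n)$ for all $n$ and all $\delta>0$.

\subsubsection{The second step}
Let $0<s<\delta<\min(1,T/2)$ and
\[
Q=\sup_{s<t\le s+\delta}\sqrt{t-s}\,\|u(t)\|_\infty<\infty .
\]
For such $t$ put $h=(t-s)/2$. On $[t-h,t]$ we have $\|u\|_\infty\le Qh^{-1/2}$. The integral equation on this interval gives $\|\Delta_ku(t)\|_\infty\le C2^{-k}h^{-1}(1+Q)^2$ for $k\ge0$. Hence, for all $j\ge0$,
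\[
\|u(t)\|_\infty\le A_\kappa+\kappa2^j+C2^{-j}h^{-1}(1+Q)^2 .
\]
Choose $2^j$ comparable to $(\kappa h)^{-1/2}(1+Q)$. We get $Q\le A_\kappa\sqrt\delta+C\sqrt\kappa\,(1+Q)$, and so $Q\le2A_\kappa\sqrt\delta+2C\sqrt\kappa$ for small $\kappa$. Let $s$, then $\delta$, then $\kappa$ tend to $0$. \qed

\section{Proof of Theorem \ref{Th5}}

Here $T=1$. We call a solution regular if it belongs to $C([0,1],H^k)$ for every $k$. Let $X=L^2\cap L^\infty$ and $Y_n=L^n([0,1],X)$. A bar denotes the mean of a $2\pi$-periodic function.

Given $\phi\in C_c^\infty(\R^d)$ and orthogonal unit vectors $\xi,\zeta$, put $y=\zeta\cdot x$. We consider two perturbations, depending on $\lambda\ge1$.

\begin{enumerate}
\item[(a)] For a smooth periodic $\beta$ with $\overline{\beta^2}=1$, set
\[
F_\lambda=\phi^2\big(1-\beta^2(\lambda y)\big)\,\xi\otimes\xi,\qquad v_\lambda=0 .
\]
\item[(b)] For a real trigonometric polynomial $G$ with $\overline G=0$ and $\overline{G^2}=2$, let $h(t,\cdot)=e^{t\partial_y^2}G'$ and set
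\[
F_\lambda=\phi^2\xi\otimes\xi+\phi\,G(\lambda y)(\xi\otimes\zeta+\zeta\otimes\xi),\qquad v_\lambda=\lambda\phi\,h(\lambda^2t,\lambda y)\,\xi .
\]
\end{enumerate}

\begin{lemma}\label{Lstep}
Let $u$ be a regular solution. In both cases, for large $\lambda$ there is a regular solution $u_\lambda$ with initial value $u(0)+\PP\dv F_\lambda$. Moreover $u_\lambda-u-v_\lambda\to0$ in $Y_n$ for every $n\in]2,\infty[$.
\end{lemma}

\begin{lemma}\label{Lprof}
For each integer $N\ge1$ there is $G$ as in (b), with $\|G\|_\infty\le4$, such that for all $\lambda\ge1$ and $2\le b\le\infty$
\[
\|v_\lambda\|_{L^2_TL^b}\le C\|\phi\|_b,\qquad\sup_t\|v_\lambda(t)\|_{-1}\le CN^{-1/2}\|\phi\|_{C^2}.
\]
The constant $C$ depends only on $d$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{Th5}]
We construct regular solutions $u^{(n)}$ with initial values $\PP\dv R_n$. Each $R_n$ is a sum of $d^n$ terms $-\phi^2\xi\otimes\xi$, with $\phi\in C_c^\infty$, $|\xi|=1$ and
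\begin{equation}\label{ind}
\|\phi\|_\infty\le K2^{n/2},\qquad|\supp\phi|\le m_n=m_02^{-n(n-1)/2}.
\end{equation}
Start from $R_0=-\phi^2\xi\otimes\xi$, with $\phi\ne0$ so small that $u^{(0)}$ exists on $[0,1]$. The field $\xi\,\partial_\xi\phi^2$ is not a gradient, so $u^{(0)}(0)\ne0$. Fix $t_1,\delta>0$ such that $\|u^{(0)}\|_{L^2([t_1,1],L^2)}>2\delta$.

To pass from $n$ to $n+1$, treat the terms of $R_n$ one after another. For the term $-\phi^2\xi\otimes\xi$, choose a unit vector $\zeta\perp\xi$. Apply Lemma \ref{Lstep} in case (a), with $|\beta|\le C_12^{n/2}$ and $\beta$ supported in a proportion $2^{-n-2}$ of the period. This replaces $\phi$ by $\tilde\phi=\phi\,\beta(\lambda y)$. For large $\lambda$ we have $|\supp\tilde\phi|\le2^{-n-1}m_n$.

Next apply case (b) to $\tilde\phi$, with $G$ from Lemma \ref{Lprof}, choosing first $N$ and then a new $\lambda$ large. This replaces $-\tilde\phi^2\xi\otimes\xi$ by $\psi(\xi\otimes\zeta+\zeta\otimes\xi)$, where $\supp\psi\subset\supp\tilde\phi$ and $|\psi|\le L=4C_1K2^n$.

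Choose $\chi\in C_c^\infty$ with $0\le\chi\le1$, $\chi=1$ on $\supp\tilde\phi$ and $|\supp\chi|\le m_{n+1}$. Complete $e_1=(\xi+\zeta)/\sqrt2$ and $e_2=(\xi-\zeta)/\sqrt2$ to an orthonormal basis. Subtracting $2L\chi^2\,\mathrm{Id}$ does not change $\PP\dv$, and it turns the new term into
\[
-\chi^2\Big((2L-\psi)e_1\otimes e_1+(2L+\psi)e_2\otimes e_2+2L\sum_{i\ge3}e_i\otimes e_i\Big).
\]
These are $d$ terms of the required form, with smooth amplitudes bounded by $\sqrt{3L}$. So \eqref{ind} is reproduced if $K\ge12C_1$.

By the two lemmas, we can arrange that each of the $d^n$ replacements changes the solution by $v+z$, where
\begin{gather*}
\|z\|_{Y_{n+3}}+\|v\|_{L^2([t_1,1],L^2)}\le\delta(2d)^{-n},\qquad\sup_t\|v(t)\|_{-1}\le2^{-n^2},\\
\|v\|_{L^2_TL^b}\le C2^nm_n^{1/b}\quad(2\le b\le\infty).
\end{gather*}
By \eqref{interp}, $\|v\|_{\mathcal P_{r,1}}\le C2^{n-rn^2}$. Hence $u^{(n)}$ converges to some $u$ in $L^2_TL^b\cap\mathcal P_{r,1}$, for all $b\in[2,\infty[$ and $r\in]0,1[$. We have $\|u-u^{(0)}\|_{L^2([t_1,1],L^2)}\le2\delta$, so $u\ne0$. Finally, $R_n\to0$ in $L^1$ by \eqref{ind}, and $u^{(n)}\otimes u^{(n)}\to u\otimes u$ in $L^1_TL^1$. Thus $u=\B(u,u)$, and $u$ is a weak solution with initial value $0$.
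\end{proof}

\subsection{Proof of Lemma \ref{Lstep}}
Let $V=u+v_\lambda$ and $e_\lambda=e^{t\Delta}(u(0)+\PP\dv F_\lambda)+\B(V,V)-V$. We first show that $e_\lambda\to0$ in every $Y_n$. By dominated convergence, it suffices to write $e_\lambda$ as a finite sum of terms which tend to $0$ in $X$ for each $t>0$, and whose norms are at most $C_\theta t^{-\theta}$ for every $\theta>0$. Call such terms negligible.

Suppose that $f_\lambda$ is bounded in $L^\infty$, is supported in a fixed compact set, and tends weakly to $0$. Then $e^{t\Delta}f_\lambda$ and $e^{t\Delta}\PP f_\lambda$ are negligible. This follows from Rellich's theorem and the $L^q$--$L^\infty$ heat estimate with large finite $q$. It settles case (a), where $\dv F_\lambda=(1-\beta^2(\lambda y))\,\xi\,\partial_\xi\phi^2$.

In case (b), put $\psi=\phi\,G(\lambda y)$. The field $\xi\partial_\zeta\psi-\zeta\partial_\xi\psi$ is divergence free. Therefore
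\[
\PP\dv F_\lambda=\PP(\xi\,\partial_\xi\phi^2)+v_\lambda(0)+f_\lambda+\PP f'_\lambda,
\]
with $f_\lambda$ and $f_\lambda'$ as above. Three groups of terms remain in $e_\lambda$.

First, $e^{t\Delta}v_\lambda(0)-v_\lambda(t)$ is bounded in $X$, because $\|(\partial_t-\Delta)v_\lambda\|_X\le C\lambda^2e^{-\lambda^2t}$. Both of its terms tend to $0$ for $t>0$, since $v_\lambda(0)=\xi\partial_\zeta\psi-G(\lambda y)\,\xi\partial_\zeta\phi$. So it is negligible.

Second, $\B(u,v_\lambda)+\B(v_\lambda,u)$ is negligible, since its norm is at most
\[
C\int_0^t(t-s)^{-1/2}\lambda e^{-\lambda^2s}ds\le C\min(1,\lambda^{-1}t^{-1/2}).
\]

Third, since $\xi\perp\zeta$,
\[
\B(v_\lambda,v_\lambda)(t)=-\int_0^{\lambda^2t}e^{(t-\tau/\lambda^2)\Delta}\PP\big(h^2(\tau,\lambda y)\,\xi\,\partial_\xi\phi^2\big)\,d\tau .
\]
For $0<\theta<1$ the integrand has norm at most $C_\theta(t-\tau/\lambda^2)^{-\theta}e^{-2\tau}$. So the integral is $O(t^{-\theta})$, and the part $\tau>\lambda^2t/2$ tends to $0$. For fixed $\tau$, $h^2(\tau,\lambda y)$ tends weakly to its mean, and $\int_0^\infty\overline{h^2}\,d\tau=\frac12\overline{G^2}=1$. Hence $\B(v_\lambda,v_\lambda)+e^{t\Delta}\PP(\xi\,\partial_\xi\phi^2)$ is negligible. This proves that $e_\lambda\to0$.

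It remains to solve
\[
z-\B(V,z)-\B(z,V)=e_\lambda+\B(z,z).
\]
For $2<n<\infty$, the H\"older and Hardy--Littlewood--Sobolev inequalities give
\[
\|\B(V,z)\|_{Y_n}+\|\B(z,V)\|_{Y_n}\le C\|V\|_{L^2_TL^\infty}\|z\|_{Y_n},\qquad\|\B(z,z')\|_{Y_n}\le C\|z\|_{Y_n}\|z'\|_{Y_n}.
\]
The norm $\|V\|_{L^2_TL^\infty}$ is bounded independently of $\lambda$. So $[0,1]$ splits into a bounded number of intervals on which it is small. Solving on these intervals in turn shows that the operator on the left has an inverse on $Y_n$, bounded uniformly in $\lambda$. For large $\lambda$, the contraction principle gives a solution with $\|z\|_{Y_n}\le C\|e_\lambda\|_{Y_n}$.

Then $u_\lambda=V+z\in Y_n$ solves the integral equation with an initial value in every $H^k$. It does not depend on $n$, by Lemma \ref{Luni}, and it is regular by Serrin's criterion. \qed

\subsection{Proof of Lemma \ref{Lprof}}
Consider the Riesz products $\Pi_k=\prod_{l=1}^k(1+iN^{-1/2}\cos4^ly)$, $0\le k\le N$. They satisfy $|\Pi_k|\le\sqrt e$ and $\overline{\Pi_k}=1$. We have
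\[
\operatorname{Im}\Pi_N=\sum_{k=1}^NN^{-1/2}\cos(4^ky)\operatorname{Re}\Pi_{k-1}.
\]
The $k$-th term has its frequencies in $\frac234^k\le|\nu|\le\frac434^k$, and it contains $\cos4^ky$ with coefficient $N^{-1/2}$. Thus $\operatorname{Im}\Pi_N$ has mean $0$ and mean square at least $\frac12$. Let $G=c_N\operatorname{Im}\Pi_N$, with $0<c_N\le2$ chosen so that $\overline{G^2}=2$. Then $\|G\|_\infty\le4$.

Correspondingly $h=\sum_kh_k$, with $\|h_k(t)\|_\infty\le CN^{-1/2}4^ke^{-c16^kt}$. Hence
\[
\int_0^\infty\|h(t)\|_\infty^2\,dt\le\frac CN\sum_{k,l=1}^N\frac{4^{k+l}}{16^k+16^l}\le C,
\]
which gives the first estimate.

For the second, write $v_\lambda=\phi\,\xi\sum_k\partial_\zeta^2W_k$, where $\partial_\zeta^2W_k=\lambda h_k(\lambda^2t,\lambda y)$. By Bernstein's inequality we may take $\|W_k\|_\infty\le CN^{-1/2}(\lambda4^k)^{-1}$. Let $j\ge0$. Estimating directly, or after two integrations by parts, we get
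\[
\|S_j(\phi\,\partial_\zeta^2W_k)\|_\infty\le CN^{-1/2}\|\phi\|_{C^2}\min\big(\lambda4^k,\;4^j(\lambda4^k)^{-1}\big).
\]
The sum over $k$ is at most $CN^{-1/2}\|\phi\|_{C^2}2^j$. \qed

\end{document}
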